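\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\Large Homoclinic Instantons and the Effective Action\\[4pt] for Data Assimilation over Long Windows}\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We evaluate the conditional distribution of the state of a chaotic model inside an arbitrarily long assimilation window, when there is no model error and the Gaussian measurement noise has small amplitude $\sigma$. For uniformly hyperbolic maps, which may be partially observed, the uncertainty comes from orbits that leave the true orbit briefly and then rejoin it. An expansion of the effective action about one orbit misses them. We prove an asymptotic formula, including the prefactor, for the least attainable mean square error. Its exponential order is $\exp(-d_*^2/8\sigma^2)$, where $d_*$ is the least distance between the noiseless records of two homoclinic orbits. The one-loop determinant is the best correction of its kind to 4DVAR, and its error exceeds the optimum by the universal factor $4/\pi$. A sum over $O(\sigma^{-2})$ orbits attains the optimum with exponentially small relative error.
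\end{abstract}

The best estimate of the state of an observed dynamical system, in mean square, is its conditional mean given the data. The variational method 4DVAR replaces this mean by the minimizer of an action $A_0$. Abarbanel~\cite{abar} showed that the mean is the stationary point of an effective action $A_0+A_1$, and he approximated $A_1$ by expanding in small fluctuations about a base orbit. The leading, or one-loop, term is half the logarithm of a determinant. No error estimate accompanies that expansion. Here we treat the case of no model error for hyperbolic dynamics, with estimates that are uniform in the length of the window. We find that at interior times the mean square errors of the conditional mean, of the one-loop estimate, and of 4DVAR are
\[
\frac{\pi}{2}\,G(\sigma),\qquad 2\,G(\sigma),\qquad 2\,G(\sigma)\,\langle\cosh(J/2)\rangle ,
\]
each up to a factor $1+O(\sigma^2)$. The function $G$ is an explicit sum over homoclinic pairs of orbits, and $e^J$ is the relative prior weight of the two orbits in a pair. We then replace the one-loop approximation by a finite sum over orbits that closes the remaining gap. The precise statements are Equations (\ref{mmse}), (\ref{risk}) and (\ref{wass}).

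Several lines of work lead to this question. Expansions about minima of the assimilation action were developed further in~\cite{ye}, and rigorous Laplace expansions about a single minimum are now available in high dimension~\cite{kats}. Paulin, Jasra, Crisan and Beskos~\cite{paulin} proved, for a class of chaotic differential equations on a \emph{fixed} window, that the ratio of the 4DVAR error to the optimal error tends to one with the noise. Long windows are known to produce secondary minima~\cite{pires} and indistinguishable states~\cite{judd}. The closest results are those of Lalley~\cite{lalley} and Lalley and Nobel~\cite{ln}, who used homoclinic pairs to prove that Gaussian noise cannot be removed completely from a hyperbolic orbit. They do not determine the size of the residual error, and we know of no later work that does. In communication theory, minimum distance bounds based on isolated error events go back to Forney~\cite{forney}; see also~\cite{verdu,carmon}. For a single symbol from a finite real alphabet, Alvarado, Br\"annstr\"om, Agrell and Koch~\cite{alv} found the exact small noise constants, and the number $4/\pi$ is implicit in their formulas. We use both of these ideas. What has to be shown here is that a continuum of orbits, on a window that may contain any number of errors, reduces to a choice between two orbits.

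We first fix the setting. The model is $y(n+1)=f(y(n))$, where $f$ is a $C^2$ diffeomorphism of a manifold embedded in Euclidean space. The motion lies on an infinite, compact, locally maximal hyperbolic set $\Lambda$ on which $f$ is topologically mixing. This includes mixing Anosov maps, hyperbolic attractors and horseshoes. We identify a point $y\in\Lambda$ with its orbit $y(n)=f^n(y)$. The true state $X$ at time $0$ is drawn from the equilibrium state $\mu$ of a H\"older potential $-\psi$. The physical choice is $\psi=\log|\det Df|_{E^u}|$, the logarithm of the unstable Jacobian, which on an attractor gives the Sinai--Ruelle--Bowen measure~\cite{bowen}.

The measurements are
\[
z(n)=h(X(n))+\sigma\xi(n),
\]
with independent standard Gaussian vectors $\xi(n)\in\mathbb R^L$, independent of $X$. We assume that $h$ is Lipschitz and \emph{separates orbits}: the two-sided sequence $h(y(n))$ determines $y\in\Lambda$. The number $L$ may be much smaller than the dimension of the model. The data $\Z$ consist of the $z(n)$ in a window $W=\{-m_1,\dots,m_2\}$. We put $m=m_1+m_2$ and $N=\min(m_1,m_2)$, and we estimate the state at time $0$. By stationarity this represents any time at distance $N$ from the nearer end. In the proofs it is convenient to have $z(n)$ defined for all integers $n$. The conditional distribution is
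\[
P(dy|\Z)\propto e^{-A_0(y)}\mu(dy),\qquad A_0(y)=\frac1{2\sigma^2}\sum_{n\in W}|z(n)-h(y(n))|^2 .
\]
Throughout, $\sigma$ is sufficiently small. The threshold for $\sigma$, the constants $C,c>0$, and the constants implied by $O(\cdot)$ depend only on the fixed ingredients of the problem, and never on the window or the orbit.

We need three standard properties of hyperbolic sets~\cite{bowen,kh,ruelle}. First, there are $\eta>0$ and $\lambda<1$ such that
\begin{equation}\label{exp}
|x(n)-y(n)|\le2\eta\ \text{ for }|n|\le r\quad\Longrightarrow\quad|x-y|\le C\lambda^r .
\end{equation}
In particular, two orbits that are within $2\eta$ at all times coincide. This is expansiveness. Let $S(x,y)=\{n:|x(n)-y(n)|>\eta\}$ be the set of times at which two orbits are separated. Then
\begin{equation}\label{decay}
|x(n)-y(n)|\le C\lambda^{\dist(n,S(x,y))}.
\end{equation}
The orbits are \emph{homoclinic}, written $x\sim y$, when $S(x,y)$ is finite. This is an equivalence relation.

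Second, there is a Borel map $(p,q)\mapsto[p,q]\in\Lambda$ joining the past of $p$ to the future of $q$:
\begin{equation}\label{bracket}
|f^{-n}[p,q]-p(-n)|+|f^{n}[p,q]-q(n)|\le C\lambda^n|p-q|,\qquad n\ge0 .
\end{equation}
For nearby points this is the local product structure. For points at least a fixed distance apart, mixing supplies an orbit segment of a fixed length $r$, chosen from a finite list, that leads from near $p$ to near $q(r)$. One applies the local product at its two ends.

For $x\sim u$ and a H\"older function $\varphi$, define the convergent sums
\[
d(x,u)^2=\sum_{n=-\infty}^\infty|h(x(n))-h(u(n))|^2,\qquad
J_\varphi(x,u)=\sum_{n=-\infty}^\infty[\varphi(x(n))-\varphi(u(n))],
\]
and write $J=J_\psi$. The third property is that $\mu$ has full support and is a Gibbs state~\cite[Ch.~7]{ruelle}. If $\tau$ is an injective Borel map on a Borel set $B$, with $\tau y\sim y$, then
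\begin{equation}\label{gibbs}
\mu(\tau B)=\int_B e^{J(y,\tau y)}\mu(dy).
\end{equation}
This is usually stated for local conjugating homeomorphisms. Countably many of their graphs cover the homoclinic relation, so the form (\ref{gibbs}) follows by subdividing $B$. Applying it to each graph shows also that the measure $\mu(dx)\sum_{u\sim x}e^{J(x,u)/2}\delta_u$ on pairs is symmetric under $x\leftrightarrow u$.

The variational estimates we consider are Borel choices $Y$ of a global minimizer on $\Lambda$ of $A=A_0+A_1$, where $A_1$ is a continuous function that may depend on the window. We say that $A_1$ has \emph{type} $\varphi$ if, for some $\theta<1$ and all sufficiently long windows,
\begin{equation}\label{type}
|A_1(x)-A_1(u)-J_\varphi(x,u)|\le C\theta^{\,j}
\end{equation}
whenever $S(x,u)$ lies in $W$ at distance at least $j$ from its ends. By (\ref{decay}), $\sum_{n\in W}\varphi(y(n))$ has type $\varphi$. Strong constraint 4DVAR has type $0$, with or without a H\"older background term at the initial time. We show below that the type of the one-loop determinant is the logarithm of the unstable Jacobian.

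Our basic operation exchanges pieces of two orbits. Given $x,y$ and cut times $s<t$, put $u'=f^{-s}[x(s),y(s)]$ and $u=f^{-t}[u'(t),x(t)]$. We call $u$ the \emph{splice of $y$ into $x$}. Its \emph{companion} $v$ is the splice of $x$ into $y$ at the same cuts. Set
\[
\rho=|x(s)-y(s)|+|x(t)-y(t)|,\qquad e_n=C\rho\,(\lambda^{|n-s|}+\lambda^{|n-t|}).
\]
By (\ref{bracket}), $u(n)$ and $v(n)$ are within $e_n$ of $y(n)$ and $x(n)$, respectively, for $n\in[s,t]$, and within $e_n$ of $x(n)$ and $y(n)$ otherwise. Hence $u\sim x$, $v\sim y$, and
\begin{equation}\label{sumrule}
|x(n)+y(n)-u(n)-v(n)|\le2e_n\quad\text{for all }n .
\end{equation}
Fix $n_0$ so that $e_n\le\eta/4$, for any $x,y$, when $n$ is more than $n_0$ from both cuts.

Next we count homoclinic orbits. Partition $\Lambda$ into $Q$ Borel cells of diameter at most $\eta$. By expansiveness, an orbit $u$ with $S(x,u)$ inside a finite set $F$ is determined by its cells at the times in $F$. There are thus at most $Q^{|F|}$ such orbits. We also have
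\begin{equation}\label{cost}
d(x,u)^2\ge c\,\#\{n:|x(n)-u(n)|\ge\eta/2\}\ge c\,|S(x,u)|,\qquad |J_\varphi(x,u)|\le C|S(x,u)| .
\end{equation}
The bound on $J_\varphi$ follows from (\ref{decay}). For the bound on $d$, compactness and separation of orbits give $r_0$ and $c'>0$ such that $\sum_{|n|\le r_0}|h(p(n))-h(q(n))|^2\ge c'$ whenever $|p-q|\ge\eta/2$. We sum this along the two orbits. Splicing any $y\ne x$ into $x$ over a long interval about $0$ produces a distinct homoclinic pair. Therefore
\[
d_*=\inf\{d(x,u):u\sim x,\ u\ne x\}
\]
is positive and finite.

A pair whose distance is near $d_*$ makes only one short excursion. More precisely, there is a constant $r_1$ such that
\begin{equation}\label{short}
d(x,u)^2\le\tfrac74d_*^2\quad\Longrightarrow\quad\operatorname{diam}S(x,u)\le r_1 .
\end{equation}
The size of $S$ is bounded by (\ref{cost}), so it suffices to bound its gaps. Suppose a time $j$ between two elements of $S$ is at distance $r$ from $S$. For large $r$, the orbits $f^{-j}[u(j),x(j)]$ and $f^{-j}[x(j),u(j)]$ are both homoclinic to $x$ and distinct from it. By (\ref{decay}) and (\ref{bracket}), their squared distances $d^2$ from $x$ add up to at most $d(x,u)^2+C\lambda^r$. So $2d_*^2\le\frac74d_*^2+C\lambda^r$, which bounds $r$.

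We call the members of
\[
\I(x)=\{u\sim x:\ u\ne x,\ d(x,u)^2\le\tfrac32d_*^2\}
\]
the \emph{instantons} of $x$. For each $j$ at most $Q^{r_1+1}$ of them have $\min S(x,u)=j$, and these satisfy $|u-x|\le C\lambda^{|j|}$ and $|J_\varphi|\le C$.

We now choose the scales. Let $\alpha\le1$ be a H\"older exponent of $\varphi$ and $\psi$, and enlarge $\theta$ so that $\theta\ge\lambda^\alpha$. Choose $K_0$ with $\theta^{K_0}\le e^{-2d_*^2}$, and put
\[
\eps=e^{-d_*^2/\sigma^2},\qquad \kappa=\sigma^{-4}e^{-d_*^2/6\sigma^2},\qquad R=\lceil K_0/\sigma^2\rceil,\qquad T=(3k_*+5)R ,
\]
where the integer $k_*$ will be fixed shortly. Since $\theta^R\le\eps^2$, any fixed power of $1/\sigma$ times $\theta^R$ is much smaller than $\eps$. We assume $N\ge3T$. This holds when
\begin{equation}\label{interior}
N\ge K/\sigma^2
\end{equation}
for a suitable constant $K$. No upper bound on the window is imposed.

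Let $\Cl(x)$ be the finite set of $u$ with $S(x,u)\subset[-2T,2T]$. It contains every splice into $x$ with cuts in $[-T,T]$. For fixed $b>0$ and $0<\delta<b/8$,
\begin{equation}\label{peierls}
\sum_{u\in\Cl(x),\ d(x,u)^2\ge b}e^{J_\varphi(x,u)/2-d(x,u)^2/8\sigma^2}\le e^{-(b/8-\delta)/\sigma^2}.
\end{equation}
This is a Peierls estimate. At most $((4T+1)Q)^k$ orbits have $|S|=k$. For those in the sum, (\ref{cost}) gives $d^2/8\ge b/8-\delta+\delta ck/b$. It remains to note that $\sum_{k\ge1}(CTe^{-\delta c/b\sigma^2})^k\le1$ for small $\sigma$.

Let $\Omega$ be the event that $\sigma|\xi(n)|\le3d_*(1+\dist(n,[-T,T]))$ for all $n$. Since $\Pr(|\xi(n)|>r)\le Ce^{-r^2/4}$, its complement has probability at most $\eps$. For homoclinic orbits define the difference of actions
\[
\ell(x,u)=\sum_{n=-\infty}^\infty[F_n(x(n))-F_n(u(n))],\qquad F_n(p)=\varphi(p)+\frac{|z(n)-h(p)|^2}{2\sigma^2}.
\]
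It satisfies $\ell(x,u)+\ell(u,v)=\ell(x,v)$. On $\Omega$, for any $x$ and any $u\in\Cl(x)$, the measurements outside $W$ contribute at most $C\sigma^{-2}T\lambda^T$. With (\ref{type}) this gives
\begin{equation}\label{trunc}
|\ell(x,u)-J_\varphi(x,u)-A_0(x)+A_0(u)|\le\eps/2,\qquad|\ell(x,u)-A(x)+A(u)|\le\eps/2 .
\end{equation}
On $\Omega$ the H\"older constant of $F_n$ is at most $C\sigma^{-2}(1+\dist(n,[-T,T]))$. If $u$ and $v$ are a splice and its companion, with cuts in $[-T,T]$, summing over $n$ yields
\begin{equation}\label{exchange}
|\ell(x,u)+\ell(y,v)|\le C\sigma^{-2}\rho^\alpha ,
\end{equation}
with $C$ independent of $k_*$. We call the cuts \emph{clean} if $\rho\le\lambda^R/\sigma$. In that case $\sum_ne_n\le\eps$, and the right side of (\ref{exchange}) is at most $\eps/2$.

Equation (\ref{exchange}) lets us treat the conditional distribution and the variational estimates together. Let $P$ and $\chi$ denote either
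\[
P=P(\cdot|\Z),\quad\varphi=\psi,\quad\chi(t)=\frac1{1+e^{-t}},\qquad\text{or}\qquad P=\delta_Y,\quad\chi(t)=\mathbf 1_{\{t\ge0\}},
\]
where in the second case $\varphi$ is the type of $A_1$. In both cases $\chi(t)\le e^{at}$ for $0\le a\le1$. Fix data in $\Omega$ and any two orbits $x,u$. Let $B$ be a Borel set of orbits $y$, with Borel cuts $s(y)<t(y)$ in $[-T,T]$, such that the splice of every $y\in B$ into $x$ is $u$. We claim that
\begin{align}
P(B)&\le\exp[\,C_1/\sigma^2+\ell(x,u)/2\,]&&\text{if the cuts are always $-T$ and $T$},\label{rough}\\
P(B)&\le\chi(\ell(x,u)+\eps)&&\text{if the cuts are always clean and $u\ne x$},\label{clean}
\end{align}
with $C_1$ independent of $k_*$.

Take first $P=\delta_Y$. If $Y\in B$, its companion $v$ has $A(Y)\le A(v)$, so $\ell(Y,v)\le\eps/2$. By (\ref{exchange}), $\ell(x,u)\ge-C/\sigma^2$ in general, and $\ell(x,u)\ge-\eps$ for clean cuts. Both right sides are then at least one.

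Take next the conditional distribution. If the companion map $y\mapsto v$ is injective on a Borel set $B'\subset B$, then (\ref{gibbs}), (\ref{trunc}) and (\ref{exchange}) give
\begin{equation}\label{transport}
P(vB')=\int_{B'}e^{J(y,v)+A_0(y)-A_0(v)}P(dy)\ge e^{-\ell(x,u)-\zeta}P(B'),
\end{equation}
where $\zeta=C/\sigma^2$ in general and $\zeta=\eps$ for clean cuts. When the cuts are $\pm T$, divide $B$ into at most $Q^{4n_0+2}$ parts according to the cells occupied within $n_0$ of the cuts. By (\ref{sumrule}) and expansiveness, the companion map is injective on each part. Thus $P(B)\le Ce^{\ell(x,u)+\zeta}$, and $P(B)\le P(B)^{1/2}$ gives (\ref{rough}). When the cuts are clean, (\ref{sumrule}) shows that the map is injective on all of $B$. Choose $n\in S(x,u)$. This time lies between the cuts of every $y\in B$, so $y(n)$ is within $\eps$ of $u(n)$, while $v(n)$ is within $\eps$ of $x(n)$. Hence $B$ and $vB$ are disjoint. Now $P(B)+P(vB)\le1$ and (\ref{transport}) give (\ref{clean}).

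We apply these bounds with the true orbit as base. Write $\ell_u=\ell(X,u)$ and $H_u(n)=h(u(n))-h(X(n))$, so that $\|H_u\|=d(X,u)$ in the norm of square summable sequences. Then
\begin{equation}\label{gauss}
\ell_u=J_\varphi(X,u)-\frac{\|H_u\|^2}{2\sigma^2}+\frac1\sigma\sum_n\xi(n)\cdot H_u(n).
\end{equation}
Given $X$ these variables are jointly Gaussian. Using the parallelogram law in the second line,
\begin{align}
\E[e^{\ell_u/2}|X]&=e^{J_\varphi(X,u)/2-\|H_u\|^2/8\sigma^2},\label{one}\\
\E[e^{(\ell_u+\ell_{u'})/3}|X]&=e^{[J_\varphi(X,u)+J_\varphi(X,u')]/3}\exp\Big[-\frac{\|H_u\|^2+\|H_{u'}\|^2+\|H_u-H_{u'}\|^2}{18\sigma^2}\Big].\label{two}
\end{align}
If $X,u,u'$ are distinct, all three norms in (\ref{two}) are at least $d_*$, because $u$ and $u'$ are homoclinic to each other as well. A competition among three orbits thus costs at least $d_*^2/6\sigma^2$, against $d_*^2/8\sigma^2$ for two. Define
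\[
\Theta=\sum_{\substack{u,u'\in\Cl(X)\cap\I(X)\\u\ne u'}}e^{(\ell_u+\ell_{u'})/3}+R\sum_{\substack{u\in\Cl(X)\setminus\I(X)\\u\ne X}}e^{\ell_u/2}.
\]
The first sum has $O(\sigma^{-4})$ terms. The second is controlled by (\ref{one}) and (\ref{peierls}) with $b=\frac32d_*^2$, since $\frac3{16}>\frac16$. We obtain
\begin{equation}\label{theta}
\E\,\Theta\le C\kappa .
\end{equation}

Almost all of the mass of $P$ admits clean cuts. Call $y$ \emph{crowded} if $S(X,y)$ has more than $k_*$ elements in $[-T,T]$, and let $p_\infty$ be the $P$-measure of the crowded orbits. By (\ref{cost}), the splice $u$ of a crowded orbit into $X$ at $\pm T$ has $d(X,u)^2\ge b=c(k_*-2n_0-2)$. Fix $k_*$ so large that $b/16\ge C_1+d_*^2$. Summing (\ref{rough}) over these $u$, and using (\ref{one}) and (\ref{peierls}) with $\delta=b/16$, we find
\begin{equation}\label{crowded}
\E[\mathbf 1_\Omega\,p_\infty]\le\eps .
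\end{equation}
If $y$ is not crowded, at least one of the $k_*+1$ disjoint intervals of radius $R$ centered at $4R,7R,\dots,(3k_*+4)R$ misses $S(X,y)$. Let $t(y)$ be the first such center, and choose $s(y)\le-4R$ in the same way. These cuts are clean by (\ref{exp}). Let $U(y)\in\Cl(X)$ be the resulting splice of $y$ into $X$. It is within $\eps$ of $y$ at time $0$. Let $p_u$ be the $P$-measure of the uncrowded $y$ with $U(y)=u$. Then $p_\infty+\sum_{u\in\Cl(X)}p_u=1$, and on $\Omega$, by (\ref{clean}),
\begin{equation}\label{upper}
p_u\le\chi(\ell_u+\eps),\qquad u\ne X .
\end{equation}

A matching lower bound comes from using (\ref{clean}) again with the roles of the two orbits reversed. Let $\I_0$ be the set of $u\in\I(X)$ for which $S(X,u)$ meets $[-R,R]$. It has $O(R)$ elements, and by (\ref{short}) each has $S(X,u)\subset[-R-r_1,R+r_1]$. Fix $u\in\I_0$, and consider an uncrowded $y$ with $U(y)=X$. The cuts $s(y),t(y)$ are also clean for splicing $y$ into $u$. That splice follows $y$ between the cuts and $u$ outside them. It is therefore within $O(\eps)$ of $X$ at all times, and so equals $X$. Hence $p_X\le\chi(-\ell_u+\eps)$, and
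\[
p_u\ge\chi(\ell_u-2\eps)-p_\infty-\sum_{u'\ne X,u}p_{u'} .
\]
Combining this with $p_u\ge0$ and (\ref{upper}) gives
\[
|p_u-\chi(\ell_u)|\le[\chi(\ell_u+\eps)-\chi(\ell_u-2\eps)]+p_\infty+\sum_{u'\ne X,u}\min\{\chi(\ell_u),\chi(\ell_{u'}+\eps)\}.
\]
The first term has expectation $O(\eps)$, because $\chi$ is monotone and bounded and $\ell_u$ has a bounded density given $X$. The minimum is at most $2e^{(\ell_u+\ell_{u'})/3}$ and also at most $2e^{\ell_{u'}/2}$. So the last term, summed over $u\in\I_0$, is at most $C\Theta$.

The remaining orbits are harmless. Those $u\neq X$ that are not instantons carry total mass at most $2\Theta$, by (\ref{upper}). Instantons outside $\I_0$ are within $\eps$ of $X$ at time $0$. With (\ref{theta}) and (\ref{crowded}), we conclude that there is a random variable $\mathcal E$ with $\E\,\mathcal E\le C\kappa$ such that, simultaneously for all Lipschitz functions $F$ on $\Lambda$,
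\begin{equation}\label{master}
\Big|\int F\,dP-F(X)-\sum_{u\in\I_0}\chi(\ell_u)\,[F(u)-F(X)]\Big|\le\operatorname{Lip}(F)\,\mathcal E .
\end{equation}
Outside $\Omega$ we simply take $\mathcal E=CR$.

The mean square errors follow from (\ref{master}). Let $g$ be the quantity to be estimated. It may be any Lipschitz vector function that separates orbits, such as the state itself or $h$. Take $F(y)=|g(y)-g(X)|^2$. The sum over $\I_0$ may be extended to $\I(X)$ at a cost $O(\lambda^{2R})$. By (\ref{gauss}), with $d=d(X,u)$,
\[
\E[\chi(\ell_u)|X]=\frac{\sigma}{\sqrt{2\pi}\,d}\,e^{J_\varphi/2-d^2/8\sigma^2}\int_{-\infty}^\infty\chi(t)\,e^{-t/2}\,e^{-\sigma^2(t-J_\varphi)^2/2d^2}\,dt .
\]
Since $\chi(t)e^{-t/2}\le e^{-|t|/2}$, dropping the last factor changes the integral by $O(\sigma^2)$, uniformly over instantons. What remains is $\int dt/(2\cosh(t/2))=\pi$ for the conditional distribution, and $\int_0^\infty e^{-t/2}dt=2$ for a minimizer. This leads us to the instanton sum
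\begin{equation}\label{G}
G(\sigma)=\frac{\sigma}{\sqrt{2\pi}}\int\mu(dx)\sum_{u\in\I(x)}\frac{|g(u)-g(x)|^2}{d(x,u)}\,\exp\Big[\frac{J(x,u)}2-\frac{d(x,u)^2}{8\sigma^2}\Big].
\end{equation}
We write $\langle\cdot\rangle$ for the normalized average over pairs $(x,u)$ with the weights in (\ref{G}). It is symmetric under $x\leftrightarrow u$.

We must check that $G$ dominates the remainder $\kappa$. For every $0<\delta<d_*^2/2$,
\begin{equation}\label{order}
c_\delta\,\sigma e^{-(d_*^2+\delta)/8\sigma^2}\le G(\sigma)\le C\sigma e^{-d_*^2/8\sigma^2}.
\end{equation}
The upper bound follows from the count of instantons. For the lower bound, take a distinct homoclinic pair with $d(x,u)^2<d_*^2+\delta/2$, and shift it in time so that $g(x)\ne g(u)$. The orbits $x'$ with $|x'(n)-x(n)|<\lambda^r$ for $|n|\le r$ form a nonempty open set, which has positive measure. The splice $u'$ of $u$ into such an $x'$ at $\pm r$ satisfies $d(x',u')^2\le d(x,u)^2+O(r\lambda^r)$ and $|u'-u|=O(\lambda^r)$. For one large $r$, these pairs already give the lower bound. Thus $\kappa/G$ is exponentially small.

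Given the data, $X$ has the distribution $P(\cdot|\Z)$. So $\E\int|g(y)-g(X)|^2P(dy|\Z)$ is twice the error of the conditional mean. For a minimizer, symmetry turns $\langle e^{(J_\varphi-J)/2}\rangle$ into the average of a hyperbolic cosine. We have proved our first result.

\medskip\noindent
\emph{As $\sigma\to0$, uniformly over all windows satisfying (\ref{interior}), the least mean square error of any estimate of $g(X)$ is}
\begin{equation}\label{mmse}
M=\E\,\big|g(X)-\E[g(X)|\Z]\big|^2=\frac\pi2\,G(\sigma)\,[1+O(\sigma^2)],
\end{equation}
\emph{and $\sigma^2\log M\to-d_*^2/8$. A global minimizer $Y$ of $A_0+A_1$, with $A_1$ of type $\varphi$, has}
\begin{equation}\label{risk}
\E\,|g(X)-g(Y)|^2=\frac4\pi\,\Big\langle\cosh\frac{J_\varphi-J}2\Big\rangle\,M\,[1+O(\sigma^2)] .
\end{equation}
\emph{No correction satisfying (\ref{type}) brings the limiting ratio below $4/\pi$, and every correction of type $\psi$ attains this value.}
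\medskip

We now locate the one-loop effective action in this family. Without model error, the only integration variable is the initial state $p=y(-m_1)$. We take the Hessian of $A_0$ in its Gauss--Newton form, which is the Fisher information,
\[
A_1(y)=\tfrac12\log\det\gamma(y),\qquad\gamma(y)=\sigma^{-2}\sum_{n=0}^m D(h\circ f^n)(p)^{\mathsf T}\,D(h\circ f^n)(p).
\]
The same penalty appears in statistics in the estimator of Wallace and Freeman~\cite{wf}. For this calculation only, suppose that $h$ is $C^2$ near $\Lambda$ and that some delay map $(h,h\circ f,\dots,h\circ f^r)$ is an immersion at the points of $\Lambda$. We may take $\lambda$ to bound the contraction rates of $Df$ on $E^s$ and of $Df^{-1}$ on $E^u$. The quadratic forms
\[
\Gamma^s(w)=\sum_{n\ge0}|D(h\circ f^n)w|^2\ \text{ on }E^s,\qquad\Gamma^u(w)=\sum_{n\ge0}|D(h\circ f^{-n})w|^2\ \text{ on }E^u
\]
are then uniformly positive definite. They are H\"older in the base point, because the subspaces are H\"older~\cite{kh} and the $n$th terms have size $O(\lambda^{2n})$ with H\"older constants growing at most exponentially.

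Put $q=f^m(p)$. Form a basis at $p$ from an orthonormal basis of $E^s_p$ and the pullback of an orthonormal basis of $E^u_q$. In this basis $\sigma^2\gamma$ has the matrix $\operatorname{diag}(\Gamma^s_p,\Gamma^u_q)+O(m\lambda^m)$, since each mixed term is $O(\lambda^n\lambda^{m-n})$. The basis spans the volume $a(p)/|\det Df^m|_{E^u_p}|$, where $a(p)>0$ is the volume spanned by orthonormal bases of $E^s_p$ and $E^u_p$. Up to an additive constant, therefore,
\[
\tfrac12\log\det\gamma=\sum_{n=0}^{m-1}\log\big|\det Df|_{E^u}(f^np)\big|+\tfrac12\log\det\Gamma^s_p-\log a(p)+\tfrac12\log\det\Gamma^u_q+O(m\lambda^m).
\]
The end terms are H\"older, so (\ref{type}) holds with $\varphi=\log|\det Df|_{E^u}|$. For the physical measure this is $\psi$. \emph{The one-loop estimate therefore attains the ratio $4/\pi$, while 4DVAR has the larger or equal ratio $(4/\pi)\langle\cosh(J/2)\rangle$.}

A better treatment of small fluctuations cannot remove the factor $4/\pi$. Consider any distribution carried by the orbits that stay within $2\eta$ of $Y$ throughout the window, for instance the exact conditional distribution restricted to them. By (\ref{exp}), its mean at time $0$ is within $\eps$ of $Y$, and its covariance is $O(\eps^2)$. Its mean thus has the error (\ref{risk}). Its covariance misses essentially all of the true covariance, whose expected trace is (\ref{mmse}) with $g(y)=y$.

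The remedy is to include the instantons of $Y$. Equation (\ref{master}) refers to the unknown orbit $X$, so we need a version built from the data alone. Let $Y$ minimize an action with $A_1$ of type $\psi$, and set
\[
\Nb=\{u\sim Y:\ d(Y,u)^2\le\tfrac74d_*^2,\ S(Y,u)\subset[-2R,2R]\}.
\]
This set contains $Y$, and by (\ref{short}) it has $O(\sigma^{-2})$ elements whatever the length of the window. Define
\begin{equation}\label{Phat}
\widehat P=\frac{\sum_{u\in\Nb}\omega_u\,\delta_u}{\sum_{u\in\Nb}\omega_u},\qquad\omega_u=\exp[J(Y,u)+A_0(Y)-A_0(u)] .
\end{equation}
We compare distributions of the state at time $0$ in the Wasserstein distance $\mathcal W$, the largest difference between the integrals of a function with Lipschitz constant one. We will show that $P(\cdot|\Z)$ and $\widehat P$ are both close to one distribution with two atoms.

Work on the event that $\Omega$ holds, $Y$ is not crowded, and $\Theta<1/2$. By (\ref{theta}) and (\ref{crowded}), its complement has probability $O(\kappa)$. Put $w_u=e^{\ell_u}$, so that $w_X=1$. Let $u_*$ be an instanton in $\Cl(X)$ of largest weight $w_*$. If there is none, omit the terms involving $u_*$ below. For any other instanton in $\Cl(X)$ we have $w_u^{2/3}\le(w_uw_*)^{1/3}$, which is a term of $\Theta$. For the remaining $u\ne X$ in $\Cl(X)$, the quantity $w_u^{1/2}$ is at most a term of $\Theta$. All these weights are thus below one, and
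\begin{equation}\label{rest}
\sum_{u\in\Cl(X)\setminus\{X,u_*\}}w_u\le\Theta<\tfrac12 .
\end{equation}
Let $P_*=(\delta_X+w_*\delta_{u_*})/(1+w_*)$. Recall that $|u_*-X|\le\eps$ if $u_*\notin\I_0$. Equations (\ref{master}) and (\ref{rest}) give $\mathcal W(P(\cdot|\Z),P_*)\le\mathcal E+C(\Theta+\eps)$.

Now let $s,t$ be the cuts of $Y$, and let $U=U(Y)$. Applying (\ref{upper}) to $\delta_Y$ gives $w_U\ge e^{-\eps}$, so by (\ref{rest}) $U$ is either $X$ or $u_*$. For $u\in\Nb$ let $\tau u\in\Cl(X)$ be the splice of $u$ into $X$ at $s,t$. These cuts are clean, because $u$ is within $C\lambda^{2R}$ of $Y$ at the cuts and beyond them. For the same reason, and by expansiveness, all $u\in\Nb$ have the same companion $v$. Hence $\tau$ is injective by (\ref{sumrule}). By (\ref{exchange}) and (\ref{trunc}),
\[
\ell_{\tau u}=\ell(v,Y)+\ell(Y,u)+O(\eps)=\ell_U+\log\omega_u+O(\eps).
\]
Since $|\tau u-u|\le\eps$, the distribution $\widehat P$ is within $O(\eps)$ of the distribution on $\tau\Nb$ with weights proportional to $w$. This set contains $U=\tau Y$, whose weight exceeds $1/2$. By (\ref{rest}), discarding all its points other than $X$ and $u_*$ costs $O(\Theta)$.

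If $u_*\notin\I_0$, what remains is within $O(\eps)$ of $P_*$. If $u_*\in\I_0$, we check that both $X$ and $u_*$ belong to $\tau\Nb$, so that what remains is exactly $P_*$. Let $U'$ be whichever of the two is different from $U$, and let $u$ be the splice of $U'$ into $Y$ at the clean cuts $s,t$. Between the cuts the pair $(Y,u)$ follows $(U,U')$, and outside them $u$ follows $Y$, with errors summing to $O(\eps)$. So $d(Y,u)\le d(X,u_*)+O(\eps)$, and $S(Y,u)\subset[-2R,2R]$ by (\ref{decay}). Thus $u\in\Nb$, and $\tau u=U'$ by expansiveness. In either case $\mathcal W(\widehat P,P_*)\le C(\Theta+\eps)$. Taking expectations proves our second result.

\medskip\noindent
\emph{Uniformly over all windows satisfying (\ref{interior}), the sum (\ref{Phat}) over $O(\sigma^{-2})$ orbits obeys}
\begin{equation}\label{wass}
\E\,\mathcal W\big(P(\cdot|\Z),\widehat P\big)\le C\sigma^{-4}e^{-d_*^2/6\sigma^2}.
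\end{equation}
\emph{The estimate $\hat g=\int g\,d\widehat P$ has mean square error $M\,[1+O(e^{-d_*^2/25\sigma^2})]$.}
\medskip

The last assertion holds because the excess over $M$ is $\E|\hat g-\E[g(X)|\Z]|^2\le C\kappa$, which we compare with (\ref{order}) using $\frac16-\frac18>\frac1{25}$. Since $\Lambda$ is compact, (\ref{wass}) also controls the covariance and every fixed higher moment. For bounded currents $k$ it shows that the cumulant generating function, whose Legendre transform is the effective action for the state at time $0$, is
\[
\log\int e^{k\cdot y}P(dy|\Z)=\log\sum_{u\in\Nb}\omega_ue^{k\cdot u}-\log\sum_{u\in\Nb}\omega_u
\]
up to an error of mean size $O(\kappa)$.

The same calculation determines the information that the measurements pass to the model. The expectation of the total mutual information of~\cite{abar} is $I(X;\Z)$. It is subadditive in the length of the window, so the rate $i(\sigma)=\lim_{m\to\infty}I(X;\Z)/(m+1)$ exists. As $\sigma\to0$ this rate tends to the Kolmogorov--Sinai entropy $h_{KS}$ of $\mu$. To see this, choose the cells to have boundaries of measure zero, and let $\Pi$ be the sequence of cells visited by $X$ during the window. In terms of Shannon entropies,
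\[
I(X;\Z)=H(\Pi)-H(\Pi|\Z)+I(X;\Z|\Pi).
\]
The partition is generating, so $H(\Pi)/(m+1)\to h_{KS}$. By (\ref{exp}), the variances of the $h(X(n))$, $n\in W$, given $\Pi$ have a bounded sum, so the last term is at most $C/\sigma^2$. By (\ref{mmse}), the cell at each interior time can be guessed with an error probability that vanishes uniformly as $\sigma\to0$. Fano's inequality then makes the middle term negligible per unit time.

The identity of Guo, Shamai and Verd\'u~\cite{gsv} states that the derivative of $I(X;\Z)$ with respect to $\sigma^{-2}$ is half the sum over $n\in W$ of the least mean square errors for $h(X(n))$. We integrate it between two noise levels, divide by $m+1$, and let $m\to\infty$, using (\ref{mmse}) at all but a bounded number of times. We then send the smaller noise level to zero. Since $\int_{\sigma^{-2}}^\infty r^{-1/2}e^{-d^2r/8}dr=8d^{-2}\sigma e^{-d^2/8\sigma^2}[1+O(\sigma^2)]$, the outcome, with $g=h$ in (\ref{G}), is
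\begin{equation}\label{info}
h_{KS}-i(\sigma)=2\pi\,G(\sigma)\,\langle d^{-2}\rangle\,[1+O(\sigma^2)].
\end{equation}

Two examples make these formulas explicit. First take the torus map $(y_1,y_2)\mapsto(ky_1-y_2,\,y_1)$ modulo one, with an integer $k\ge16$. Let $\mu$ be area, and observe a single angle, $g=h=(\cos2\pi y_1,\sin2\pi y_1)$. For a homoclinic pair let $w(n)\in[-\frac12,\frac12)$ be the difference of the first coordinates. Then $d^2=4\sum_n\sin^2\pi w(n)$. The sequence $b(n)=kw(n)-w(n+1)-w(n-1)$ has integer entries, and $(k-2)\|w\|\le\|b\|\le(k+2)\|w\|$. A single entry $\pm1$ corresponds to a shift of $\pm\beta^{|n|}/\sqrt{k^2-4}$, where $\beta=(k-\sqrt{k^2-4})/2$, and it gives $d\le2\pi/(k-2)$. Conversely, $d\le2\pi/(k-2)$ forces $|\sin\pi w(n)|\le\pi/14$, hence $|\sin\pi w(n)|\ge0.99\pi|w(n)|$, and so $\|b\|\le(k+2)/(0.99(k-2))<\sqrt2$. These two families are therefore the only minimizers. There are finitely many instantons up to time shift, and $J=0$. Summing (\ref{G}) over shifts gives
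\[
M=\sqrt{\frac\pi2}\;d_*\,\sigma\,e^{-d_*^2/8\sigma^2}[1+O(\sigma^2)],\qquad d_*^2=4\sum_{n=-\infty}^\infty\sin^2\frac{\pi\beta^{|n|}}{\sqrt{k^2-4}} .
\]
The error of 4DVAR is asymptotically $4/\pi$ times this.

Second, take an affine horseshoe whose two strips lie at the ends of the unit interval and are expanded by factors $a_0,a_1$, with $a=\min(a_0,a_1)\ge50$. Use the physical $\psi$, and let $h$ be the expanding coordinate. If $b(n)\in\{0,\pm1\}$ is the difference of the symbol sequences of two orbits, the difference of their observations at time $n$ is within $2|b(n)|/a+\sum_{j\ge1}a^{-j}|b(n+j)|$ of $b(n)$. Young's inequality gives $|d-\|b\||\le0.061\|b\|$. The instantons are therefore exactly the changes of one symbol, and these have $J=\pm\log(a_0/a_1)$. By (\ref{risk}), adding $A_1=\sum_{n\in W}\psi(y(n))$ to the 4DVAR action divides the error asymptotically by $(a_0+a_1)/(2\sqrt{a_0a_1})$. The gain from the correction can thus be arbitrarily large.

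To summarize, exchanging pieces of orbits reduces assimilation over a window of any length to a local choice between two homoclinic orbits. In making that choice 4DVAR ignores their relative weight. The one-loop term supplies the weight but still selects one orbit. The conditional mean averages the two, which accounts for the factor $4/\pi$, and the sum (\ref{Phat}) carries out this average. The asymptotic optimality of 4DVAR on a fixed window therefore does not extend uniformly to long windows. Ensembles generated by perturbing the observations are affected as well. A member that minimizes $A_0$ after independent noise of variance $\sigma^2$ has been added to the data sees the noise level $\sqrt2\,\sigma$. By (\ref{risk}) its error has exponential order $e^{-d_*^2/16\sigma^2}$, whereas a true sample from the conditional distribution has error $2M$.

Finally, we note the limits of the argument. It concerns times at least $K/\sigma^2$ from both ends of the window, as in a reanalysis, and it does not describe the forecast from the final time. It assumes uniform hyperbolicity, no model error, and measurement errors that are independent in time. Its constants depend on the model. It also takes the global minimizer $Y$ as given and offers no method for finding it. Homoclinic tangencies destroy the local product structure used in (\ref{bracket}), and whether (\ref{mmse}) has a counterpart in their presence is a question we leave open.

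\end{document}
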